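\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\T{\mathsf{T}_d}
\def\e{{\mathbf{\,e}}}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vh{\mathbf h}
\def\vk{\mathbf k}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cV{\mathcal V}

\begin{document}

\title[Large Weyl sums and progressions]{Large Weyl sums, arithmetic progressions and Hausdorff dimension}
\author{Claude}
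\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Weyl sums of any degree $d\ge3$, maximised over all arithmetic
progressions in $[1,N]$ and normalised by the square root, or another power, of
the number of terms. We find an exact integral test for their almost sure
growth, and the exact Hausdorff dimension of the sets of their large values.
For the ordinary Weyl sums and every $\alpha\in(1/2,1)$, we determine up to a
factor $2$ the dimension of the set on which they reach $N^\alpha$ infinitely
often. Our lower bound equals the value conjectured by Chen, Kerr, Maynard and
Shparlinski for $d=3$ and exceeds it for all $d\ge4$. It is the true value under
Wooley's extended main conjecture. We also extend the sharp theorem of Salem,
Erd\H os--Taylor and Ruzsa on exceptional sets for uniform distribution to
polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

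\subsection{Set-up and motivation}
Let $\T=(\R/\Z)^d$ and $\e(z)=\exp(2\pi iz)$. With a point $\vx\in\T$ we
associate the polynomial and the \emph{Weyl sums}
$$
P_\vx(n)=x_1n+\ldots+x_dn^d,\qquad S_d(\vx;N)=\sum_{n=1}^N\e(P_\vx(n)).
$$
Everywhere below we write
$$
s=d(d+1)/2 .
$$

The metric theory of these sums has two basic problems. The first is to find
their growth for almost all $\vx$. In degree two this is done by the integral
tests of Fiedler, Jurkat and K\"orner~\cite{FJK} and of Fedotov and
Klopp~\cite{FK}. For $d\ge3$ and almost all $\vx$, Chen and
Shparlinski~\cite{CS1} give the bound $|S_d(\vx;N)|\le N^{1/2+o(1)}$, and Chen,
Kerr, Maynard and Shparlinski~\cite{CKMS} prove that
\begin{equation}\label{eq:CKMS}
|S_d(\vx;N)|\gg N^{1/2}\quad\text{for infinitely many }N.
\end{equation}

The second problem is to find, for $1/2<\alpha<1$, the Hausdorff dimension of
the null set
$$
\cE_{d,\alpha}=\{\vx\in\T:~|S_d(\vx;N)|\ge N^\alpha\text{ for infinitely many }N\}.
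$$
It is convenient to describe what is known in terms of the function
$$
\Delta_d(c)=\min_{j=1,\ldots,d}\left(\frac cj+\frac{j-1}2\right),\qquad 0\le c\le s.
$$
This is the piecewise linear function taking the value $j$ at $c=j(j+1)/2$ for
$j=0,\ldots,d$. It is concave and strictly increasing, and
\begin{equation}\label{eq:Delta}
\sqrt{2c}-1/2\le\Delta_d(c)\le\sqrt{2c}.
\end{equation}
The heuristic of~\cite[Section~8]{CKMS}, recorded
as~\cite[Conjecture~1.2]{BCS}, predicts that
\begin{equation}\label{eq:old}
\dim\cE_{d,\alpha}=\Delta_d\bigl((2d+2)(1-\alpha)\bigr).
\end{equation}
Baker, Chen and Shparlinski~\cite{BCS} prove this for $d=2$. For $d\ge3$ and
$\alpha$ close to $1$ they obtain the upper bound $\Delta_d((d^2+1)(1-\alpha))$;
the inverse theorem on which this rests has been extended by Hu~\cite{Hu}. For
general $\alpha$ the gap is wide. The lower bound of~\cite{CS1} has order
$(1-\alpha)/d$, whereas for fixed $\alpha$ the upper bound of~\cite{CS2} has order
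$d$.

The exact results in degree two rely on a description of all the points where
the sum is large. For $d\ge3$ such a description is available only when
$\alpha$ is close to $1$.

\subsection{New results and methods}
The family of polynomial phases is invariant under the substitutions
$n\mapsto u+qn$. It is therefore natural to consider, for all finite arithmetic
progressions $\cP$ of integers, the sums
$$
S_d(\vx;\cP)=\sum_{n\in\cP}\e(P_\vx(n)),
$$
together with the maximal function
$$
R_{d,\gamma}(\vx;N)=\max_{\cP\subseteq[1,N]}\frac{|S_d(\vx;\cP)|}{(\#\cP)^{\gamma}},
\qquad 0\le\gamma<1 .
$$
Thus $R_{d,1/2}$ measures the worst failure of square root cancellation, while
$R_{d,0}$ majorises $|S_d(\vx;N)|$.

We solve both problems for $R_{d,\gamma}$, in every degree $d\ge3$ and for every
$\gamma>1/2-1/s$. The dimension does not depend on $\gamma$ and equals
$\Delta_d((s+2)(1-\alpha))$.

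We then show that the same quantity is a lower bound for $\dim\cE_{d,\alpha}$
for all $\alpha\in(1/2,1)$. We obtain the matching upper bound for
$\cE_{d,\alpha}$ only conditionally, and we do not obtain an integral test for
$S_d(\vx;N)$ itself.

None of this needs a classification of large sums:
\begin{itemize}
\item the upper bounds come from Vinogradov's mean value theorem, applied on
each progression;
\item the lower bounds come from polynomials which are nearly constant modulo
one on a residue class, and from the quasi-independence of these events for
different classes.
\end{itemize}

\subsection{Notation}
The degree $d\ge3$ is fixed. The constants implied by $O$, $\ll$, $\gg$ and
$\asymp$ may depend on $d$ and on the fixed exponents, such as $\alpha$, $\gamma$
and $\eps$. An inequality $U\le N^{o(1)}V$ means that $U\ll N^\eps V$ for each
$\eps>0$. We write $\lambda$ for the Haar probability measure on $\T$, and
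$|\vh|$ for the maximum norm of $\vh\in\Z^d$. Finally, $z_+=\max\{z,0\}$.

\section{Results for sets of large sums}

\subsection{Weyl sums over progressions}
Put
$$
\gamma_d=\frac12-\frac1s,\qquad\text{so that}\qquad 2s(1-\gamma_d)=s+2 .
$$

\begin{theorem}\label{thm:test}
Let $d\ge3$ and $\gamma_d<\gamma<1$, and let $g$ be a positive non-decreasing
function on $\N$. For almost all $\vx\in\T$, the quantity
$$
\limsup_{N\to\infty}\frac{R_{d,\gamma}(\vx;N)^{1/(1-\gamma)}}{N^{2/(s+2)}g(N)}
$$
equals $0$ or $\infty$ according as the series
$$
\sum_{n=1}^\infty\frac1{n\,g(n)^{s+2}}
$$
converges or diverges.
\end{theorem}

The threshold $\gamma_d$ cannot be lowered. Indeed, for $\gamma<\gamma_d$ we have
$(1/2-\gamma)/(1-\gamma)>2/(s+2)$, so by~\eqref{eq:CKMS} the convergence case is
false.

Next, define
$$
\cR_{d,\alpha,\gamma}=\{\vx\in\T:~R_{d,\gamma}(\vx;N)\ge N^{\alpha(1-\gamma)}
\text{ for infinitely many }N\}.
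$$
For $\alpha\le2/(s+2)$ and $\gamma>\gamma_d$ this set has full measure by
Theorem~\ref{thm:test}.

\begin{theorem}\label{thm:prog}
For $d\ge3$, $\gamma_d\le\gamma<1$ and $2/(s+2)\le\alpha<1$ we have
$$
\dim\cR_{d,\alpha,\gamma}=\Delta_d\bigl((s+2)(1-\alpha)\bigr).
$$
\end{theorem}

\subsection{Ordinary Weyl sums}

\begin{theorem}\label{thm:Weyl}
For $d\ge3$ and every $\alpha\in(1/2,1)$ we have
$$
\Delta_d\bigl((s+2)(1-\alpha)\bigr)\le\dim\cE_{d,\alpha}\le\Delta_d\bigl(2s(1-\alpha)\bigr).
$$
\end{theorem}

By concavity, the two bounds differ by a factor less than $2$. We have $s+2=2d+2$
for $d=3$ and $s+2>2d+2$ for $d\ge4$. Using also~\eqref{eq:Delta}, we deduce the
following.

\begin{cor}
For $d=3$ the right side of~\eqref{eq:old} is a lower bound for the left side.
For $d\ge4$ the formula~\eqref{eq:old} fails for every $\alpha\in(1/2,1)$. For all
$d\ge3$ and $\alpha\in(1/2,1)$,
$$
d\sqrt{1-\alpha}-1/2\le\dim\cE_{d,\alpha}\le\sqrt{2d(d+1)(1-\alpha)}.
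$$
\end{cor}

The following statement is the endpoint case of the extended main conjecture of
Wooley~\cite[Conjecture~8.1]{W3}.

\begin{conj}\label{conj:W}
Uniformly over measurable sets $\cB\subseteq\T$,
$$
\int_\cB|S_d(\vx;N)|^{s+2}d\vx\le N^{o(1)}\left(N^{(s+2)/2}\lambda(\cB)+N^2\right).
$$
\end{conj}

\begin{theorem}\label{thm:cond}
If Conjecture~\ref{conj:W} holds for some $d\ge3$, then for this $d$ and every
$\alpha\in(1/2,1)$ we have
$$
\dim\cE_{d,\alpha}=\Delta_d\bigl((s+2)(1-\alpha)\bigr).
$$
\end{theorem}

\subsection{Polynomials along arbitrary sequences}
Let $n_1<n_2<\ldots$ be natural numbers with $n_k=O(k^\tau)$, where $\tau\ge1$.
By Salem~\cite{Sal} and Erd\H os and Taylor~\cite{ET}, the sequence $xn_k$ is
uniformly distributed modulo one for all $x$ outside a set of dimension at most
$1-1/\tau$. Ruzsa~\cite{Ruz} shows that this value is attained. In higher degree
the answer is as follows.

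\begin{theorem}\label{thm:seq}
Let $\cN$ be the set of $\vx\in\T$ for which $P_\vx(n_k)$, $k=1,2,\ldots$, is not
uniformly distributed modulo one. Then
$$
\dim\cN\le\Delta_d\bigl(s(1-1/\tau)\bigr),
$$
and for each $\tau\ge1$ there is a sequence for which equality holds.
\end{theorem}

\subsection{Comparison}
The upper bound of Theorem~\ref{thm:Weyl} is only a small refinement of that
of~\cite{CS2}. The main content of that theorem is the lower bound. For fixed
$\alpha$ it has order $d$, against $1/d$ in~\cite{CS1} and $\sqrt d$ in the
prediction~\eqref{eq:old}.

The heuristic behind~\eqref{eq:old} counts rational points with denominator $q$
at which the complete sum has size about $q^{1/2}$. We use instead the
polynomials
$$
\sum_{j=1}^da_j\left(\frac{n-u}q\right)^j,\qquad a_j\in\Z,
$$
which take integer values on the class $u$ modulo $q$. They go back to
Hua~\cite{Hua}, who shows that $s+2$ is the exponent of convergence of the
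singular series in Tarry's problem, see also~\cite{ACK}. Their denominators $q^d$
may be far larger than $N$, so major arc approximations do not apply to them in
general.

\subsection{Ideas behind the proofs}
\subsubsection*{Upper bounds:}
A progression can have $|S_d(\vx;\cP)|\ge M^{1-\gamma}(\#\cP)^\gamma$ only if its
length $L$ is at least $M$. There are about $(N/L)^2$ essentially different
progressions of length $L$. For $\gamma>\gamma_d$ this factor makes the lengths
$L\asymp M$ dominate. For these lengths the sum has no cancellation, and the mean
value theorem counts such sums without loss.

\subsubsection*{Lower bounds:}
For each class $u$ modulo $q$ we use a product of Fej\'er kernels to detect that
$P_\vx$ is nearly constant on this class. Its frequencies lie in a lattice of
index $q^s$, and two of these lattices have few common points. This gives a
variance bound for Theorem~\ref{thm:test} and an energy bound for the other
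theorems. For $\cE_{d,\alpha}$ we also show that, with respect to the same
kernel, the remaining classes contribute little in mean square.

\section{Tools for Hausdorff dimension}

\subsection{Coverings}
For $N\in\N$ we divide $\T$ into $N^s$ congruent boxes with sides
$N^{-1},\ldots,N^{-d}$, which we call \emph{$N$-boxes}.

\begin{lemma}\label{lem:cover}
Let $0\le c\le s$. Suppose that $N_i\ge2^i$ and that the set $\cA_i$ meets at most
$N_i^{c+o(1)}$ of the $N_i$-boxes. Then $\dim\limsup\cA_i\le\Delta_d(c)$.
\end{lemma}

\begin{proof}
An $N$-box is covered by $N^{j(j-1)/2}$ cubes of side $N^{-j}$. The series
$\sum_iN_i^{c+j(j-1)/2-jt+o(1)}$ converges when $t>c/j+(j-1)/2$.
\end{proof}

\subsection{Energy}
For a function or a measure $f$ on $\T$ and $0<t<d$ we put
$$
\|f\|_t^2=\sum_{\vh\in\Z^d}(1+|\vh|)^{t-d}|\widehat f(\vh)|^2 .
$$
The next result is a variant of a lemma of Persson and Reeve~\cite{PR}.

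\begin{lemma}\label{lem:energy}
Let $f_k$ be non-negative trigonometric polynomials and let $\cU_k\subseteq\T$ be
open sets such that
$$
\|f_k-1\|_t\to0,\qquad\int_{\T\setminus\cU_k}f_k\to0 .
$$
Then $\dim\limsup\cU_k\ge t$.
\end{lemma}

\begin{proof}
Choose continuous functions $0\le\chi_k\le1$, equal to $1$ outside $\cU_k$, with
$\int\chi_kf_k\to0$. The measures $f_k\,d\lambda$ tend weakly to $\lambda$, and
multiplication by a fixed trigonometric polynomial is bounded for
$\|\cdot\|_t$. Hence, starting from $g_0=1$, we can choose $k_1<k_2<\ldots$ so that
the functions $g_i=g_{i-1}f_{k_i}$ satisfy
$$
\|g_i-g_{i-1}\|_t\le4^{-i},\quad \int\chi_{k_i}g_i\le4^{-i},\quad
\left|\int\chi_{k_l}(g_i-g_{i-1})\right|\le4^{-i}
$$
for all $l<i$. The measures $g_i\,d\lambda$ tend weakly to a measure $\mu$ of mass at least
$2/3$, with $\|\mu\|_t<\infty$ and
$$
\mu(\T\setminus\cU_{k_l})\le\int\chi_{k_l}d\mu\le2\cdot4^{-l}.
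$$
By the Borel--Cantelli lemma, $\mu$ is carried by $\limsup\cU_k$. Majorising a
ball of small radius $\rho$ by a product of Fej\'er kernels, we find that
$$
(\mu\times\mu)\{\operatorname{dist}(\vx,\vy)\le\rho\}
\ll\rho^d\sum_{|\vh|\le1/\rho}|\widehat\mu(\vh)|^2\ll\rho^t\|\mu\|_t^2 .
$$
Thus $\mu$ has finite $t'$-energy for every $t'<t$, and the result follows
from~\cite[Theorem~4.13]{Fal}.
\end{proof}

To estimate $\|f\|_t$ we need an elementary inequality.

\begin{lemma}\label{lem:opt}
Suppose that $w\ge0$ and
$$
0\le m_1\le\ldots\le m_d,\qquad 1\ge\frac{m_1}1\ge\frac{m_2}2\ge\ldots\ge\frac{m_d}d .
$$
Let $0\le c\le\min\{s,\,w+m_1+\ldots+m_d\}$. Then for all $N\ge2$ and $H\ge1$,
$$
N^{-w}\prod_{j=1}^d\left(1+\frac{\min\{H,N^j\}}{N^{m_j}}\right)\le2^dH^{d-\Delta_d(c)}.
$$
\end{lemma}

\begin{proof}
Write $H=N^\xi$. Since $m_j\le j$, the left side is at most $2^dH^dN^{-E(\xi)}$,
where
$$
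E(\xi)=w+\sum_{j=1}^d\bigl((\xi-j)_++\min\{\xi,m_j\}\bigr).
$$
We have to show that $E(\xi)\ge\Delta_d(c)\xi$. The function $E$ is concave
between consecutive integers, has slope $d\ge\Delta_d(c)$ for $\xi\ge d$, and
$E(0)\ge0$. So it suffices to consider $\xi=k\in\{1,\ldots,d\}$, where
$$
\frac{E(k)}k=\frac wk+\frac{k-1}2+\sum_{j=1}^d\min\left\{1,\frac{m_j}k\right\}.
$$
If $k\ge m_d$, and in particular if $k=d$, this is at least $\Delta_d(c)$ by
definition.

If $k<m_d$, let $l$ be the least index with $m_l>k$. Then $l\ge k+1$, and
$jm_l/l\le m_j\le k$ for $j<l$. With $z=m_l/(k+1)$, keeping only the terms $j\le l$,
we get
\begin{align*}
\frac{E(k)}k-\frac{E(k+1)}{k+1}&\ge-\frac12+\sum_{j<l}\frac{jm_l}{lk(k+1)}+(1-z)_+\\
&\ge-\frac12+\frac z2+(1-z)_+\ge0 .
\end{align*}
Downward induction on $k$ completes the proof.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{Mean values}
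We use the following forms of Vinogradov's mean value theorem, due to Bourgain,
Demeter and Guth~\cite{BDG} and Wooley~\cite{W1,W2}, see in
particular~\cite[Corollaries~1.3 and~1.4]{W2}.

\begin{lemma}\label{lem:VMVT}
For any complex numbers $a_n$,
\begin{equation}\label{eq:crit}
\int_{\T}\Bigl|\sum_{n=1}^Na_n\e(P_\vx(n))\Bigr|^{2s}d\vx\le N^{o(1)}\Bigl(\sum_{n=1}^N|a_n|^2\Bigr)^s .
\end{equation}
For any fixed real $r>2s$,
\begin{equation}\label{eq:super}
\int_{\T}|S_d(\vx;N)|^rd\vx\ll N^{r-s}.
\end{equation}
\end{lemma}

For $q\in\N$ and $u\in\Z$ we have $P_\vx(u+qm)=P_\vx(u)+P_\vy(m)$, where
\begin{equation}\label{eq:y}
y_j=q^j\sum_{i=j}^d\binom iju^{i-j}x_i,\qquad j=1,\ldots,d.
\end{equation}
The map $\vx\mapsto\vy$ is a surjective endomorphism of $\T$, so it preserves
$\lambda$. Hence $|S_d(\vx;\cP)|$ has the same distribution as $|S_d(\vx;\#\cP)|$.

\subsection{Frequency of large sums}
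We pass from mean values to boxes by a standard sampling argument,
compare~\cite[Section~4]{Hu}.

\begin{lemma}\label{lem:box}
There is $c_0=c_0(d)>0$ with the following property. Let $F$ be a trigonometric
polynomial whose frequencies satisfy $|h_j|\le N^j$, let $A>0$, and fix $r\ge1$.
The number of $N$-boxes containing a point where $|F|\ge A$ is
$$
\ll N^sA^{-r}\int_{\{|F|\ge c_0A\}}|F|^r .
$$
\end{lemma}

\begin{proof}
Let $V$ be a product of de la Vall\'ee Poussin kernels with $F=F*V$ and
$$
|V(\vx)|\ll\prod_{j=1}^dN^j(1+N^j\|x_j\|)^{-2},
$$
where $\|x\|$ is the distance to the nearest integer. Choose $c_0$ so that
$c_0\int|V|\le1/2$. If $|F(\vx)|\ge A$, then
$$
\frac A2\le(c_0A)^{1-r}\int_{\{|F|\ge c_0A\}}|F(\vy)|^r|V(\vx-\vy)|\,d\vy .
$$
Sum this over one point $\vx$ from each box in question, and use
$\sum_\vx|V(\vx-\vy)|\ll N^s$.
\end{proof}

\begin{lemma}\label{lem:freq}
Let $1\le M\le N$, and let $B$ be the number of $N$-boxes containing a point with
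$R_{d,\gamma}(\vx;N)\ge M^{1-\gamma}$.
\begin{itemize}
\item[(i)] If $\gamma_d<\gamma<1$, then $B\ll(N/M)^{s+2}$.
\item[(ii)] If $0\le\gamma\le\gamma_d$, then $B\le N^{o(1)}(N/M)^{2s(1-\gamma)}$.
\item[(iii)] If Conjecture~\ref{conj:W} holds, $\gamma=0$ and $M\ge N^{1/2+\eps}$,
then $B\le N^{o(1)}(N/M)^{s+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a progression \emph{dyadic} if it has the form
$$
\{u+qm:~bL\le m<(b+1)L\},\qquad 1\le u\le q,
$$
where $b\ge0$ is an integer and $L$ is a power of $2$. The interval $[1,N]$ contains
$O((N/L)^2)$ dyadic progressions of length $L$. Indeed, this is clear for $L=1$.
For $L\ge2$ we have $q\le2N/L$, and those with a given $q$ are disjoint.

Every progression in $[1,N]$ is a disjoint union of dyadic ones, with at most two
of each length. Hence $R_{d,\gamma}(\vx;N)\ge M^{1-\gamma}$ implies that
\begin{equation}\label{eq:dyadic}
|S_d(\vx;\cP)|\ge\kappa M^{1-\gamma}L^\gamma
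\end{equation}
for some dyadic $\cP\subseteq[1,N]$ of some length $L$. Here $\kappa\asymp1$ if
$\gamma>0$, and $\kappa\asymp1/\log2N$ if $\gamma=0$.

(i) Fix $r>2s$ with $r(1-\gamma)<s+2$. The inequality~\eqref{eq:dyadic} forces
$L\gg M$. By Lemma~\ref{lem:box} and~\eqref{eq:super},
\begin{equation}\label{eq:B}
B\ll\sum_L\frac{N^2}{L^2}\cdot\frac{N^sL^{r-s}}{(M^{1-\gamma}L^\gamma)^r}
=\left(\frac NM\right)^{s+2}\sum_L\left(\frac LM\right)^{r(1-\gamma)-s-2},
\end{equation}
and the last sum, over powers of two $L\gg M$, is bounded.

(ii) By~\eqref{eq:crit}, the bound~\eqref{eq:B} holds with $r=2s$, up to a factor
$N^{o(1)}$. The exponent of $L$ is now non-negative, and $L\le N$.

(iii) Let $\cB=\{\vx:~|S_d(\vx;L)|\ge c_0\kappa M\}$ and
$I=\int_\cB|S_d(\vx;L)|^{s+2}d\vx$. Since $I\ge(c_0\kappa M)^{s+2}\lambda(\cB)$
and $M\ge N^{1/2+\eps}$, the first term in Conjecture~\ref{conj:W}, applied with
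length $L\le N$, contributes at most $I/2$ for large $N$. Thus $I\le N^{o(1)}L^2$,
and~\eqref{eq:B} holds with $r=s+2$, up to a factor $N^{o(1)}$.
\end{proof}

\subsection{Concluding the proofs}\label{sec:upper}
Let $N$ run over the powers of $2$. For $N/2<n\le N$ we have
$$
R_{d,\gamma}(\vx;n)\le R_{d,\gamma}(\vx;N),\qquad |S_d(\vx;n)|\le R_{d,0}(\vx;N).
$$
So Lemma~\ref{lem:freq} with $M=(N/2)^\alpha$, together with
Lemma~\ref{lem:cover}, gives the upper bounds in Theorems~\ref{thm:prog},
\ref{thm:Weyl} and~\ref{thm:cond}.

For the convergence case of Theorem~\ref{thm:test}, take
$$
M=\eps(N/2)^{2/(s+2)}g(N/2).
$$
The set where $R_{d,\gamma}(\vx;N)\ge M^{1-\gamma}$ is empty if $M>N$. Otherwise,
by Lemma~\ref{lem:freq}~(i), its measure is
$$
\ll N^2M^{-s-2}\ll g(N/2)^{-s-2}.
$$
This is summable over $N$, and we apply the Borel--Cantelli lemma for each
$\eps>0$.

We turn to the upper bound in Theorem~\ref{thm:seq}. The maps $\vx\mapsto\ell\vx$,
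$\ell\in\N$, are locally similarities. By the Weyl criterion and countable
stability, it therefore suffices to treat, for a fixed $\eps>0$, the set of $\vx$
such that
$$
\Bigl|\sum_{k\le K}\e(P_\vx(n_k))\Bigr|\ge\eps K
$$
for infinitely many $K$. Let $J/2<K\le J$ with $J$ a power of $2$, and choose an integer
$N\asymp J^\tau$ with $N\ge n_J$. The sum over $k$ in one of the dyadic intervals
$\cI\subseteq[1,J]$ is $\gg J/\log J$. By Lemma~\ref{lem:box} and~\eqref{eq:crit},
the number of $N$-boxes where this happens is at most
$$
N^{s+o(1)}J^{-2s}\sum_\cI(\#\cI)^s\le N^{s(1-1/\tau)+o(1)}.
$$
It remains to apply Lemma~\ref{lem:cover}.

\section{Proofs of the lower bounds on the dimension}

\subsection{Nearly constant phases}\label{sec:kernel}
Let $K,M,Q\in\N$, with $M$ and $Q$ large, and put $N=QM$. For $Q<q\le2Q$ and
$0\le u\le q$, with $\vy$ given by~\eqref{eq:y}, define
$$
\cV_{q,u}=\left\{\vx\in\T:~\|y_j\|<\frac1{100dM^j},\ j=1,\ldots,d\right\}.
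$$
The progression $\cP_{q,u}=\{n\in[1,N]:~n\equiv u\bmod q\}$ has between $M/2-1$ and
$M$ terms. For $\vx\in\cV_{q,u}$ we have
\begin{equation}\label{eq:const}
\|P_\vx(n)-P_\vx(u)\|\le1/100,\qquad n\in\cP_{q,u},
\end{equation}
and consequently
\begin{equation}\label{eq:large}
|S_d(\vx;\cP_{q,u})|\ge M/3,\qquad R_{d,\gamma}(\vx;N)\ge M^{1-\gamma}/3 .
\end{equation}

Let $\Phi_J(y)=\sum_{|k|<J}(1-|k|/J)\e(ky)$ be the Fej\'er kernel, and put
$$
F_{q,u}(\vx)=\prod_{j=1}^d\Phi_{KM^j}(y_j)\ge0 .
$$
As $\vx\mapsto\vy$ preserves $\lambda$, we have
\begin{equation}\label{eq:mass}
\int_{\T}F_{q,u}=1,\qquad\int_{\T\setminus\cV_{q,u}}F_{q,u}\ll\frac1K .
\end{equation}
The Fourier coefficients of $F_{q,u}$ lie in $[0,1]$. They are supported on the set
$\cH_{q,u}$ of vectors $\vh$ given by
\begin{equation}\label{eq:h}
h_j=\sum_{i=1}^j\binom jiu^{j-i}q^ik_i,\qquad k_i\in\Z,\quad|k_i|<KM^i .
\end{equation}
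In particular $q\mid h_j$ and $h_j\ll KN^j$. By binomial inversion,
\begin{equation}\label{eq:k}
q^jk_j=\sum_{i=1}^j\binom ji(-u)^{j-i}h_i .
\end{equation}
If $\vh$ also lies in $\cH_{q',u'}$, with parameters $k_j'$, then
\begin{equation}\label{eq:kk}
(q')^jk'_j=\sum_{i=1}^j\binom ji(u-u')^{j-i}q^ik_i,\qquad j=1,\ldots,d.
\end{equation}

\subsection{The energy estimate}
For the rest of this section we fix $0<\theta<1$, let $Q\to\infty$, and take
$$
M=\lceil Q^{1/\theta-1}\rceil,\qquad K=\lceil\log N\rceil .
$$
Thus $Q\sim N^\theta$ and $M\sim N^{1-\theta}$. Let $f_Q$ be the average of
$F_{p,u}$ over all pairs $(p,u)$, where $p\in(Q,2Q]$ is prime and $1\le u\le p$.

\begin{lemma}\label{lem:main}
As $Q\to\infty$, the following hold.
\begin{itemize}
\item[(i)] If $0<t<\Delta_d(s\theta)$, then $\|F_{q,u}-1\|_t\to0$, uniformly in $q$
and $u$.
\item[(ii)] If $\theta\le s/(s+2)$ and $0<t<\Delta_d((s+2)\theta)$, then
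$\|f_Q-1\|_t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f=F_{q,u}$ and $c=s\theta$ in~(i), and let $f=f_Q$ and $c=(s+2)\theta$ in~(ii). We
have $\widehat f(\mathbf 0)=1$, and $\widehat f(\vh)=0$ for $0<|\vh|\le Q$. It is
enough to prove that
\begin{equation}\label{eq:goal}
\sum_{|\vh|\le H}|\widehat f(\vh)|^2\le N^{o(1)}H^{d-\Delta_d(c)},\qquad H\ge1,
\end{equation}
since then a dyadic summation gives $\|f-1\|_t^2\le N^{o(1)}Q^{t-\Delta_d(c)}$.

For $\vh\in\cH_{q,u}$, the identity~\eqref{eq:k} shows that $h_1,\ldots,h_{j-1}$
determine $h_j$ modulo $q^j$. Also $h_j\ll KN^j$. So in case~(i) the
bound~\eqref{eq:goal} follows from Lemma~\ref{lem:opt} with $w=0$ and
$m_j=j\theta$.

In case~(ii), the left side of~\eqref{eq:goal} is at most the average of
$$
\#\{\vh\in\cH_{p,u}\cap\cH_{p',u'}:~|\vh|\le H\}
$$
over the quadruples $(p,u,p',u')$. We divide these into three classes. Each class
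forms a proportion at most $N^{-w+o(1)}$ of the total, and within it
$h_1,\ldots,h_{j-1}$ determine $h_j$ modulo an integer $\gg N^{m_j}$. It suffices to
check that $w$ and $m_j$ satisfy the hypotheses of Lemma~\ref{lem:opt}. The
monotonicity conditions are immediate in each case.

\textbf{Case 1:} $p=p'$ and $u=u'$. We take $w=2\theta$ and $m_j=j\theta$. Then
$w+\sum m_j=c$.

\textbf{Case 2:} $p\ne p'$. The modulus is $(pp')^j$. We take $w=0$ and
$m_j=j\min\{1,2\theta\}$. Then $\sum m_j=\min\{s,2s\theta\}\ge c$.

\textbf{Case 3:} $p=p'$ and $u\ne u'$. Here $w=\theta$. For $j<d$, the
relation~\eqref{eq:kk} with index $j+1$ gives
$$
\sum_{i=1}^j\binom{j+1}i(u-u')^{j+1-i}p^ik_i\equiv0\pmod{p^{j+1}}.
$$
The coefficient $(j+1)(u-u')$ of $p^jk_j$ is prime to $p$. Hence $p^jk_j$, and so
$h_j$, is determined modulo $p^{j+1}$ by the earlier coordinates. We take
$$
m_j=\min\{j,(j+1)\theta\}\quad(j<d),\qquad m_d=d\theta .
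$$
Since $d\ge3$, we have $\theta/(1-\theta)\le s/2\le d(d-1)/2$. Therefore
\begin{align*}
\sum_{j=1}^dm_j-s\theta&=\sum_{j<d}\min\{j(1-\theta),\theta\}\\
&\ge\min\left\{\frac{d(d-1)}2(1-\theta),\theta\right\}=\theta,
\end{align*}
and again $w+\sum m_j\ge c$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:prog}}
Take any $\theta$ with $0<\theta<1-\alpha$, so that $\theta<s/(s+2)$. Let $\cU_Q$ be
the union of the sets $\cV_{p,u}$. By~\eqref{eq:large} we have
$\limsup\cU_Q\subseteq\cR_{d,\alpha,\gamma}$. By~\eqref{eq:mass} and
Lemmas~\ref{lem:energy} and~\ref{lem:main}~(ii), this set has dimension at least
$\Delta_d((s+2)\theta)$. Now let $\theta\to1-\alpha$.

\subsection{Concluding the proofs of Theorems~\ref{thm:Weyl} and~\ref{thm:cond}}
Again take $0<\theta<1-\alpha$, so that now $\theta<1/2$. Consider the remainder
$$
T_{p,u}(\vx)=S_d(\vx;N)-S_d(\vx;\cP_{p,u}).
$$
The integral $\int|T_{p,u}|^2F_{p,u}$ is at most the number of pairs $n,m\in[1,N]$,
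both incongruent to $u$ modulo $p$, for which
$$
(n-m,\ldots,n^d-m^d)\in\cH_{p,u}.
$$
For such a pair put $a=n-u$ and $b=m-u$. By~\eqref{eq:k} we have
$p^j\mid a^j-b^j$ for $j=1,\ldots,d$. In particular $a\equiv b\pmod p$, and so
$$
a^{d-1}+a^{d-2}b+\ldots+b^{d-1}\equiv da^{d-1}\not\equiv0\pmod p .
$$
The condition with $j=d$ now gives $p^d\mid n-m$. Hence
$$
\int_{\T}|T_{p,u}|^2F_{p,u}\le N+\frac{N^2}{p^d}\le N+\frac{M^2}Q=o(M^2).
$$

By Chebyshev's inequality and~\eqref{eq:mass}, all but $o(1)$ of the mass of
$F_{p,u}$ lies on the set of $\vx\in\cV_{p,u}$ with $|T_{p,u}(\vx)|\le M/6$,
uniformly in $p$ and $u$. On this set~\eqref{eq:large} gives
$$
|S_d(\vx;N)|\ge M/6>N^\alpha .
$$
So Lemma~\ref{lem:energy} applies to the functions $f_Q$ and the open sets
$\{\vx:~|S_d(\vx;N)|>N^\alpha\}$. By Lemma~\ref{lem:main}~(ii),
$$
\dim\cE_{d,\alpha}\ge\Delta_d((s+2)\theta).
$$
Letting $\theta\to1-\alpha$ and recalling Section~\ref{sec:upper}, we obtain both
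theorems.

\subsection{Concluding the proof of Theorem~\ref{thm:seq}}
We may assume that $\tau>1$. Put $\theta=1-1/\tau$, and choose $Q_i$ growing so fast
that the corresponding parameters satisfy $N_i<Q_{i+1}$ and $N_i=o(M_{i+1})$. Let
$q_i=2Q_i$, and let $n_1<n_2<\ldots$ be the elements of
$$
\{\lfloor k^\tau\rfloor:~k\in\N\}\cup\bigcup_{i}\cP_{q_i,0}.
$$
Then $n_k\le k^\tau$. At most $(2+o(1))M_i$ terms lie in $[1,N_i]$, and at least
$M_i/2-1$ of them belong to $\cP_{q_i,0}$. If $\vx\in\cV_{q_i,0}$ and $i$ is large,
then by~\eqref{eq:const} at least a fifth of the terms $n_k\le N_i$ satisfy
$\|P_\vx(n_k)\|\le1/100$. Thus $\limsup\cV_{q_i,0}\subseteq\cN$. By~\eqref{eq:mass}
and Lemmas~\ref{lem:energy} and~\ref{lem:main}~(i), we get
$\dim\cN\ge\Delta_d(s\theta)$.

\section{Proof of the divergence case of Theorem~\ref{thm:test}}

\subsection{Counting common frequencies}
No logarithmic factor can be lost here, so prime moduli are too sparse. We keep
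the notation of Section~\ref{sec:kernel}, but now $K$ is fixed. Call $(q,u)$
\emph{admissible} if $q\in(Q,2Q]$ is squarefree and prime to $d!$, and
$1\le u\le q$. There are $\asymp Q^2$ admissible pairs.

Let $\nu(\vh)$ be the number of admissible pairs with $\vh\in\cH_{q,u}$. For
$\vh\ne\mathbf 0$, let $l=l(\vh)$ be the least index with $h_l\ne0$.

\begin{lemma}\label{lem:count}
If $Q^{2/s}\le M\le Q$, then
$$
\sum_{\vh\ne\mathbf 0}\nu(\vh)^2\left(\frac{N^l}{|h_l|}\right)^{1/2}\ll_KQ^2M^s .
$$
\end{lemma}

\begin{proof}
Let $\Sigma_l$ be the contribution of a given $l$. It is a sum over two admissible
pairs $(q,u)$ and $(q',u')$ and over $\vh\in\cH_{q,u}\cap\cH_{q',u'}$.
By~\eqref{eq:h} we have $k_1=\ldots=k_{l-1}=0$ and $h_l=q^lk_l$, so the weight is at
most $(M^l/|k_l|)^{1/2}$. For any $D\in\N$,
\begin{equation}\label{eq:weight}
\sum_{\substack{0<|k|<KM^l\\ D\mid k}}\left(\frac{M^l}{|k|}\right)^{1/2}\ll_K\frac{M^l}D .
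\end{equation}
Write $q=va$ and $q'=vb$ with $v=\gcd(q,q')$. Then $v$, $a$, $b$ are pairwise coprime,
and $a\asymp b$.

\textbf{Case 1:} $l=d$. By~\eqref{eq:kk} we have $b^d\mid k_d$. For each $b$ there
are $O(Q)$ pairs $(q,q')$, and for each of these $O(Q^2)$ pairs $(u,u')$.
By~\eqref{eq:weight},
$$
\Sigma_d\ll_KQ^3M^d\sum_bb^{-d}\ll Q^2M^{s/2+d}\le Q^2M^s,
$$
because $d\le s/2$.

\textbf{Case 2:} $1<l<d$. Let $\nu_q(\vh)$ count the pairs in $\nu(\vh)$ with a given
$q$. It vanishes unless $q^l\mid h_l$, and then $k_l=h_l/q^l$. The equation
$$
h_{l+1}=(l+1)uq^lk_l+q^{l+1}k_{l+1}
$$
determines $uk_l$ modulo $q$, so $\nu_q(\vh)\le\gcd(q,k_l)$. By the Cauchy inequality
and the divisor bound,
$$
\nu(\vh)^2\le M^{o(1)}\sum_q\nu_q(\vh)\gcd(q,k_l).
$$
Applying~\eqref{eq:weight} to each divisor $D$ of $q$, we obtain
$$
\Sigma_l\ll_KM^{o(1)}Q^2M^{l+(l+1)+\ldots+d}\le Q^2M^{s-1+o(1)}.
$$

\textbf{Case 3:} $l=1$. Put $\delta=u-u'$, and let $r$ be the product of the primes
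which divide $v$ but not $\delta$. The first three relations~\eqref{eq:kk} read
\begin{align*}
q'k_1'&=qk_1,\\
(q')^2k_2'&=2\delta qk_1+q^2k_2,\\
(q')^3k_3'&=3\delta^2qk_1+3\delta q^2k_2+q^3k_3 .
\end{align*}
The first gives $b\mid k_1$, and the second, taken modulo $r^2$, gives $r\mid k_1$.
Thus $br\mid k_1$, and in particular $br\le KM$. Once $k_1$ is fixed, the second
relation determines $k_2$ modulo $b^2$. The third, taken modulo $r^3$, determines
$k_2$ modulo $r$. Since $b^2r\le K^2M^2$, the quadruple $(q,u,q',u')$ contributes
$$
\ll_K\frac M{br}\cdot\frac{M^2}{b^2r}\cdot M^{s-3}=\frac{M^s}{b^3r^2}.
$$

For given $b$ and $r$ there are $O(b)$ choices of $a$, then $O(Q/(br))$ choices of $v$
and $O(Q)$ choices of $u$. As $u'\equiv u\pmod{v/r}$, there are at most $br$ choices
of $u'$. This gives $O(bQ^2)$ quadruples, and so
$$
\Sigma_1\ll_KQ^2M^s\sum_{b,r}\frac1{b^2r^2}\ll Q^2M^s .\qedhere
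$$
\end{proof}

\subsection{Concluding the proof}
Suppose that the series in Theorem~\ref{thm:test} diverges. It suffices to show, for
$g\ge1$, that the upper limit is almost surely at least $3^{-1/(1-\gamma)}$, since we
can then apply this to arbitrarily large multiples of $g$.

Put $G_i=g(4^i)^{s+2}$, so that $\sum1/G_i=\infty$. Let $\cI$ be the set of sufficiently
large $i$ with $G_i\le i^2$. The sum over $i\in\cI$ still diverges. For $i\in\cI$ take
$$
Q_i=2^i,\qquad M_i=\left\lceil(Q_i^2G_i)^{1/s}\right\rceil,\qquad N_i=Q_iM_i .
$$
Then $Q_i^{2/s}\le M_i\le Q_i$, and consecutive numbers $N_i$ have ratio at least $2$.
Moreover $N_i\le4^i$ and $M_i^{s+2}\ge N_i^2G_i$, so
\begin{equation}\label{eq:Mi}
M_i\ge N_i^{2/(s+2)}g(N_i).
\end{equation}

With these parameters, let $\cU_i$ be the union of the sets $\cV_{q,u}$ over the
admissible pairs, let $\nu_i$ be the corresponding function $\nu$, and define
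$$
W_i=M_i^{-s}\sum_{(q,u)\text{ admissible}}F_{q,u},\qquad
\omega_i=\int_{\T}W_i\asymp\frac{Q_i^2}{M_i^s}\asymp\frac1{G_i}.
$$
If $\vh\ne\mathbf 0$ and $\nu_i(\vh)\ne0$, then $h_l\ll KN_i^l$. Hence the sum of
$(|h_l|/N_i^l)^{1/2}$ over all such $i$ is $O_K(1)$. For a finite set
$\cJ\subseteq\cI$ put $\Omega=\sum_{i\in\cJ}\omega_i$. The Parseval identity, the
Cauchy inequality and Lemma~\ref{lem:count} give
\begin{align*}
\int_{\T}\Bigl(\sum_{i\in\cJ}W_i-\Omega\Bigr)^2
&\le\sum_{\vh\ne\mathbf 0}\Bigl(\sum_{i\in\cJ}M_i^{-s}\nu_i(\vh)\Bigr)^2\\
&\ll_K\sum_{i\in\cJ}M_i^{-2s}\sum_{\vh\ne\mathbf 0}\nu_i(\vh)^2
\left(\frac{N_i^l}{|h_l|}\right)^{1/2}\ll_K\Omega .
\end{align*}

Fix $i_1$, and let $\cB$ be the set of points lying in no $\cU_i$ with $i\in\cI$ and
$i\ge i_1$. This set does not depend on $K$. With $\cJ=\cI\cap[i_1,i_2]$, the last
bound and~\eqref{eq:mass} imply that
$$
\lambda(\cB)\,\Omega\le\int_\cB\sum_{i\in\cJ}W_i+O_K(\Omega^{1/2})
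\le O(\Omega/K)+O_K(\Omega^{1/2}).
$$
Letting $i_2\to\infty$ and then $K\to\infty$, we get $\lambda(\cB)=0$. So almost
every $\vx$ lies in infinitely many $\cU_i$. For each such $i$, by~\eqref{eq:large}
and~\eqref{eq:Mi},
$$
R_{d,\gamma}(\vx;N_i)^{1/(1-\gamma)}\ge3^{-1/(1-\gamma)}N_i^{2/(s+2)}g(N_i).
$$
This completes the proof of Theorem~\ref{thm:test}.

\end{document}
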